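\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\BUC}{\mathrm{BUC}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Front propagation for the perturbed Allen-Cahn equation]{A short proof of front propagation for the stochastically perturbed Allen-Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lions and Souganidis that the Allen-Cahn equation, forced by a mild approximation of time white noise, produces in the limit a front moving by mean curvature plus white noise. The proof covers all dimensions, all times, irregular fronts and unprepared initial data. It consists of (i)~a maximum principle which compares the solution directly with the level-set function, and (ii)~one explicit radial barrier, which accounts for both the formation and the motion of the front. It uses no distance function to the front, no theory of traveling waves and no separate analysis of the initial layer.
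\end{abstract}

\maketitle

\noindent{\bf AMS Class. Numbers:} 60H15, 35D40, 35K57.

\section{Introduction}

This note is about the sharp interface limit of a bistable reaction-diffusion equation whose forcing approximates white noise in time. Lions and Souganidis~\cite{LS} showed that the limit is described, for all times and past singularities, by a stochastically perturbed mean curvature flow. Our aim is a simpler proof of their theorem, with all the details.
\smallskip

The problem is
\begin{equation}\label{ac}
u^\ep_t-\Delta u^\ep+\frac1{\ep^2}\big(f(u^\ep)-\ep\dot B^\ep(t)\big)=0\ \text{ in }\ \R^d\times(0,\infty),\qquad u^\ep(\cdot,0)=u_0^\ep,
\end{equation}
where $f\in C^2(\R)$ satisfies
\begin{equation}\label{f}
\begin{cases}
f(\pm1)=f(0)=0,\quad f'(\pm1)>0,\quad f'(0)<0,\\[1mm]
f>0\ \text{in}\ (-1,0),\quad f<0\ \text{in}\ (0,1),\quad \int_{-1}^1f(s)\,ds=0.
\end{cases}
\end{equation}
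The random paths $B^\ep\in C^2([0,\infty))$ approximate a Brownian motion $B$ in the sense that, almost surely and locally uniformly in $[0,\infty)$,
\begin{equation}\label{mild}
B^\ep\to B,\qquad \ep|\dot B^\ep|^2\to0\qquad\text{and}\qquad \ep^2\ddot B^\ep\to0\qquad\text{as }\ep\to0.
\end{equation}
The initial data are continuous and, for some $M_0\ge1$ and all small $\ep$,
\begin{equation}\label{bound}
|u_0^\ep|\le M_0,\quad\text{where}\quad sf(s)>0\ \text{ if }\ 1<|s|\le M_0.
\end{equation}
Their sign is prescribed by an open set $\mathcal O_0\subset\R^d$: for all compact $Q\subset\mathcal O_0$ and $Q'\subset\R^d\setminus\overline{\mathcal O_0}$,
\begin{equation}\label{sign}
\liminf_{\ep\to0}\,\inf_Q u_0^\ep>0\qquad\text{and}\qquad\limsup_{\ep\to0}\,\sup_{Q'}u_0^\ep<0.
\end{equation}
The set $\mathcal O_0$ may be unbounded and irregular.
\smallskip

The front which starts from $\partial\mathcal O_0$ and is driven by its mean curvature and a continuous path $\zeta$ is the zero level set of the pathwise (stochastic viscosity) solution of
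\begin{equation}\label{ls}
dw=\operatorname{tr}\Big[\Big(I-\frac{Dw\otimes Dw}{|Dw|^2}\Big)D^2w\Big]dt+|Dw|\circ d\zeta\ \text{ in }\ \R^d\times(0,\infty),\qquad w(\cdot,0)=w_0,
\end{equation}
where $w_0\in\BUC(\R^d)$ is any function with
\begin{equation}\label{w0}
\{w_0>0\}=\mathcal O_0\qquad\text{and}\qquad\{w_0<0\}=\R^d\setminus\overline{\mathcal O_0}.
\end{equation}
To state the result, we set, for $s\in[-1,1]$,
\begin{equation}\label{alpha}
p(s)=\Big(2\int_{-1}^sf(r)\,dr\Big)^{1/2}\qquad\text{and}\qquad\alpha_0=2\Big/\int_{-1}^1p(r)\,dr.
\end{equation}

\begin{theorem}[Lions and Souganidis]\label{main}
Assume \eqref{f}--\eqref{sign} and \eqref{w0}. Let $u^\ep$ solve \eqref{ac} and let $w$ solve \eqref{ls} with $\zeta=\alpha_0B$. Then, almost surely, as $\ep\to0$, $u^\ep\to1$ locally uniformly in $\{w>0,\ t>0\}$ and $u^\ep\to-1$ locally uniformly in $\{w<0,\ t>0\}$.
\end{theorem}

We compare the hypotheses with those of \cite{LS}. There it is assumed that $B^\ep\to B$, $\ep\dot B^\ep\to0$ and $\ep\ddot B^\ep\to0$ locally uniformly. This implies \eqref{mild}, because Taylor's formula gives
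\[
\sqrt\ep\,|\dot B^\ep(t)|\le|B^\ep(t+\sqrt\ep)-B^\ep(t)|+\frac\ep2\max_{[t,t+1]}|\ddot B^\ep|\to0.
\]
Since $B$ is locally H\"older continuous of every order below $1/2$, \eqref{mild} also holds for its mollification at scale $\ep^\gamma$ for every $\gamma\in(0,1)$.
\smallskip

Conditions \eqref{bound} and \eqref{sign} make explicit a uniformity in $\ep$ which is tacit in \cite{LS}. For a double-well potential, $f$ has no zeros outside $[-1,1]$, and \eqref{bound} is just a uniform bound. Both conditions then hold for every bounded continuous $\ep$-independent datum with the right signs, and for the well-prepared data for which the proof in \cite{LS} is written. The statement in \cite{LS} mentions only the sign of each $u_0^\ep$, but this cannot be taken literally. Indeed, if $u_0^\ep=e^{-1/\ep^3}\tanh x_1$, the maximum principle shows that $u^\ep$ stays within $e^{Ct/\ep^2-1/\ep^3}=o(1)$ of the $x$-independent solution starting from $0$, whereas $w=\tanh(x_1+\alpha_0B(t))$ takes both signs at all times.
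\smallskip

For smooth fronts, the limit was obtained by Funaki~\cite{F} for convex plane curves, and for short times by Weber~\cite{W} and Alfaro, Antonopoulou, Karali and Matano~\cite{AAKM}. Xu and Zhou~\cite{XZ} recently treated space dependent noise, also for short times. The only proof of the global result that we know is the one in \cite{LS}, which is also sketched in \cite{S}. It follows Evans, Soner and Souganidis~\cite{ESS} and Barles, Soner and Souganidis~\cite{BSS}. It needs differential inequalities for the signed distance to a generalized front and for a truncation of it, a family of traveling waves with estimates on their dependence on the forcing, and, for unprepared data, a theorem on the generation of interfaces as in Chen~\cite{C} and Barles and Souganidis~\cite{BS}.
\smallskip

None of these results is used here. If $\nu$ is the direction of the gradient, then
\[
\Delta=(\Delta-\partial_{\nu\nu})+\partial_{\nu\nu},
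\]
and the first term is the operator in \eqref{ls}. We show that $u^\ep$ stays above a subsolution of the reaction equation with diffusion $\partial_{\nu\nu}$, centered at any point of the moving set. On radial functions $\partial_{\nu\nu}$ is the second radial derivative, with no curvature term. What remains is a computation in one variable, which we carry out with a profile given by a quadrature.
\smallskip

Several ideas are borrowed. Translating a test function to a point of the front is the mechanism behind the distance inequalities of \cite{ESS} and the avoidance principle of Evans and Spruck~\cite{ES}. Slowing down the barrier slightly and flattening it away from the layer come from \cite{ESS,BSS,LS}. The exponentially relaxing term in the barrier, with Lemma~\ref{relax}, is adapted from Fife and McLeod~\cite{FM}. The identity $G(1)=0$ below is the usual solvability condition for a first-order corrector. For the use of these last two devices in singular limits, see Alfaro, Hilhorst and Matano~\cite{AHM}. Our contribution is the direct comparison in Proposition~\ref{comp} and the explicit barrier that goes with it.
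\smallskip

Section~2 contains the facts about \eqref{ls} and the comparison result. In Section~3 we construct the barrier and prove Theorem~\ref{main}.
\smallskip

The argument is deterministic. We fix a sample for which \eqref{mild} holds and work on an arbitrary interval $[0,T]$. All paths $\zeta$ satisfy $\zeta(0)=0$. We also fix $M>M_0$ such that $sf(s)>0$ for $1<|s|\le M$, which is possible by \eqref{f} and \eqref{bound}. For small $\ep$, the constants $-M$ and $M$ are a subsolution and a supersolution of \eqref{ac}. Hence $u^\ep$ exists on $[0,T]$, is continuous and bounded by $M$, and is classical for $t>0$.

\section{Pathwise solutions and comparison with generalized fronts}

We call $\nu$ a \emph{direction} of a vector $X\in\R^d$ if $|\nu|=1$ and $X=|X|\nu$. In particular, every unit vector is a direction of $0$. We write $\phi_\nu=D\phi\cdot\nu$ and $\phi_{\nu\nu}=D^2\phi\,\nu\cdot\nu$.

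For smooth $\zeta$, the usual definition of a viscosity subsolution $w$ of \eqref{ls} reads as follows. If $\phi\in C^{2,1}$ and $w-\phi$ has a local maximum at a point of $\R^d\times(0,T)$, then, at that point,
\begin{equation}\label{visc}
\phi_t\le\Delta\phi-\phi_{\nu\nu}+\dot\zeta\,|D\phi|\quad\text{for some direction $\nu$ of $D\phi$}.
\end{equation}
We quote the following standard facts of the deterministic level-set theory; see \cite{CGG,ES,GGIS,G}.

\begin{theorem}\label{classical}
Let $\zeta$ be smooth. For each $w_0\in\BUC(\R^d)$, \eqref{ls} has a unique viscosity solution in $\BUC(\R^d\times[0,T])$. In this class, a subsolution which starts below a supersolution stays below it. If a bounded sequence of initial data with a common modulus of continuity converges locally uniformly to $w_0$, then the solutions converge locally uniformly to the one with datum $w_0$.
\end{theorem}

For a continuous path, the pathwise solution of \cite{LS1,LS2,S} is the uniform limit of the viscosity solutions driven by smooth paths which converge to it uniformly. This description is all that we use, and it may be taken as the definition. For completeness, the next lemma shows that the limit exists, by the familiar device of maximizing over balls. Related monotonicity and stability properties are proved by Gassiat and Seeger~\cite{GS}.

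\begin{lemma}\label{path}
Let $w_1,w_2$ solve \eqref{ls} with the same datum $w_0$ and smooth paths $\zeta_1,\zeta_2$. If $|\zeta_1-\zeta_2|<\sigma$ on $[0,T]$, then $|w_1-w_2|\le\kappa:=\sup_{|x-y|\le\sigma}|w_0(x)-w_0(y)|$.
\end{lemma}

\begin{proof}
Let $r=\sigma+\zeta_2-\zeta_1>0$ and $\bar w(x,t)=\max_{|z|\le1}w_1(x+r(t)z,t)$. Suppose that $\bar w-\phi$ has a local maximum at $(x_0,t_0)$, and let $z_0$ realize $\bar w(x_0,t_0)$. Then $w_1(y,t)-\phi(y-r(t)z,t)$, with $|z|\le1$, has a local maximum at $(y,z,t)=(x_0+r(t_0)z_0,z_0,t_0)$. Varying $z$ gives $D\phi\cdot z_0=|D\phi|$, so \eqref{visc} for $w_1$ becomes $\phi_t-\dot r|D\phi|\le\Delta\phi-\phi_{\nu\nu}+\dot\zeta_1|D\phi|$. Thus $\bar w$ is a subsolution for the path $\zeta_2$, and $w_1\le\bar w\le w_2+\kappa$. Exchanging the indices completes the proof.
\end{proof}

Now fix $\ep$ and a smooth path $\zeta$, and write $F(s,t)=\ep^{-2}(f(s)-\ep\dot B^\ep(t))$. A function $v=v(z,t)\in C^{2,1}(\R^d\times[0,T])$ is a \emph{barrier} if it equals a function $v_\infty(t)$ for $z$ outside some fixed ball and
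\begin{equation}\label{barrier}
v_t-v_{\nu\nu}+\dot\zeta\,|Dv|+F(v,t)\le0\quad\text{at each point, for every direction $\nu$ of $Dv$}.
\end{equation}

\begin{proposition}\label{comp}
Let $u$ be a bounded solution of \eqref{ac}, $v$ a barrier, and $w$ a continuous subsolution of \eqref{ls} on $\R^d\times[0,T]$ such that $\{w>0\}$ is bounded. If the inequalities
\begin{equation}\label{order}
u(\cdot,t)\ge v_\infty(t),\qquad\text{and}\qquad u(y+\cdot\,,t)\ge v(\cdot,t)\ \text{ whenever }\ w(y,t)>0,
\end{equation}
hold for $t=0$, then they hold for all $t\in[0,T)$.
\end{proposition}

\begin{proof}
For large $|z|$, \eqref{barrier} says that $\dot v_\infty+F(v_\infty,t)\le0$. Hence $u\ge v_\infty$ by the parabolic maximum principle.

Let $L$ be a Lipschitz constant of $F(\cdot,t)$ on an interval containing the values of $u$ and $v$. Take $N>LT$ and set
\[
g(y,z,t)=v(z,t)-u(y+z,t)\qquad\text{and}\qquad\Psi(y,z,t)=(T-t)^N\,w(y,t)_+\,g(y,z,t)_+.
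\]
We must show that $\Psi\equiv0$. This function is continuous and vanishes for $t=0$ and $t=T$. Its support is compact, since $\{w>0\}$ is bounded and $u\ge v_\infty$. Suppose that it has a positive maximum $\Psi_0$ at $(y_0,z_0,t_0)$. From now on everything is evaluated at this point.

Varying $z$, we find $Dv=Du$ and $D^2v\le D^2u$. Varying $(y,t)$, we see that
\[
\phi(y,t)=\frac{\Psi_0}{(T-t)^N\,g(y,z_0,t)}
\]
touches $w$ from above at $(y_0,t_0)$. With $\lambda=\phi/g>0$, its derivatives there are
\[
D\phi=\lambda Du,\qquad D^2\phi=\lambda\Big(D^2u+\frac2g\,Du\otimes Du\Big),\qquad\phi_t=\lambda\Big(u_t-v_t+\frac{Ng}{T-t_0}\Big).
\]
Let $\nu$ be given by \eqref{visc}. It is a direction of $Du=Dv$, so the term $Du\otimes Du$ does not contribute to $\Delta\phi-\phi_{\nu\nu}$. Dividing \eqref{visc} by $\lambda$ and using $u_{\nu\nu}\ge v_{\nu\nu}$, \eqref{ac} and \eqref{barrier}, we obtain
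\[
\frac{Ng}{T}\le(\Delta u-u_t)+\big(v_t-v_{\nu\nu}+\dot\zeta\,|Dv|\big)\le F(u,t_0)-F(v,t_0)\le Lg.
\]
Since $g>0$, this contradicts the choice of $N$.
\end{proof}

\section{The asymptotics of the perturbed Allen-Cahn equation}

The barrier is built from two calculus lemmas. Below, $c$ and $C$ denote positive constants independent of $\ep$. By \eqref{f}, $p^2$ is positive in $(-1,1)$ and vanishes exactly to second order at $\pm1$. Therefore
\begin{equation}\label{p}
c(1-s^2)\le p(s)\le C(1-s^2)\qquad\text{and}\qquad|f(s)|\le Cp(s)\qquad\text{on }[-1,1].
\end{equation}

A small forcing $b$ moves the stable states $\pm1$ by about $b/f'(\pm1)$. Accordingly, let $k$ be the affine function with $k(\pm1)=1/f'(\pm1)$, and define $G$ on $[-1,1]$ by
\begin{equation}\label{G}
G'=kf'-k'f+\alpha_0p-1,\qquad G(-1)=0.
\end{equation}
Since $\int_{-1}^1kf'=-k'\int_{-1}^1f=0$, the choice of $\alpha_0$ gives $G(1)=0$. Since $kf'-1$ is Lipschitz continuous and vanishes at $\pm1$, \eqref{p} gives $|G'|\le Cp$. Integrating from the nearer endpoint, we find $|G|\le Cp^2$. Hence, for small $|b|$,
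\[
P(s,b):=\big(p(s)^2+2bG(s)\big)^{1/2}=(1+O(b))\,p(s)\quad\text{uniformly on }[-1,1].
\]
By \eqref{p}, the integral of $1/P(\cdot,b)$ diverges at $\pm1$. Thus
\begin{equation}\label{q}
\int_0^{q(\xi,b)}\frac{ds}{P(s,b)}=\xi\qquad(\xi\in\R)
\end{equation}
defines a $C^2$ function $q$, which increases in $\xi$ from $-1$ to $1$.

\begin{lemma}\label{profile}
Uniformly for $\xi\in\R$ and small $|b|$,
\[
q_\xi=(1+O(b))\,p(q),\qquad q_{\xi\xi}=f(q)+bG'(q),\qquad p(q)\le Ce^{-c|\xi|}\qquad\text{and}\qquad|q_b|\le C.
\]
\end{lemma}

\begin{proof}
The first two claims follow from $q_\xi=P(q,b)$. Since $q_\xi\ge c(1-q^2)$ and $q(0,b)=0$, we have $|q|\ge\tanh(c|\xi|)$, which gives the third. Differentiating \eqref{q} in $b$ yields $q_b=q_\xi\int_0^qGP^{-3}\,ds$. As $|G|\le CP^2$, it follows that $|q_b|\le C|\xi|\,q_\xi\le C$.
\end{proof}

The second lemma takes care of unprepared data. Given $m\in(0,1)$, let $\ell$ be the affine function with $\ell(1)=1-m$ and $\ell(-1)=M-1$. Then $\ell>0$ on $[-1,1]$, $\ell'<1/2$, and $s\mapsto s-\ell(s)$ maps $[-1,1]$ increasingly onto $[-M,m]$.

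\begin{lemma}\label{relax}
There exist $\mu,C>0$ such that, for all $s\in[-1,1]$ and $\theta\in[0,1]$,
\[
f(s-\theta\ell(s))\le f(s)-2\mu\theta\ell(s)+C\theta p(s).
\]
\end{lemma}

\begin{proof}
We have $f(s)-f(s-\theta\ell(s))=\theta\ell(s)H(s,\theta)$, where $H(s,\theta)=\int_0^1f'(s-r\theta\ell(s))\,dr$ is Lipschitz continuous. Now $H(\pm1,0)=f'(\pm1)>0$, and $H(\pm1,\theta)>0$ for $\theta\in(0,1]$ because $f<0$ on $[-M,-1)\cup[m,1)$. Hence $H(\pm1,\cdot)\ge2\mu$ for some $\mu>0$, and then $H\ge2\mu-Cp$ by \eqref{p}.
\end{proof}

\begin{proposition}\label{exist}
Let $\delta>0$ and $m\in(0,1)$, and let $\zeta$ be a smooth path with $|\zeta-\alpha_0B|\le\delta/3$ on $[0,T]$. For all small $\ep$ there is a barrier $v^\ep$ such that, as $\ep\to0$,
\begin{enumerate}
\item[(i)] $v^\ep(z,0)\le m+o(1)$ uniformly in $\R^d$, and $v^\ep(z,0)\to-M$ uniformly for $|z|\ge5\delta$;
\item[(ii)] $v^\ep(0,t)\to1$ and $v^\ep_\infty(t)\to-1$ locally uniformly in $(0,T]$.
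\end{enumerate}
\end{proposition}

\begin{proof}
We work first in one space variable. Set
\[
a=\frac{\delta}{3\alpha_0T},\qquad b(t)=\ep(\dot B^\ep(t)-a)\qquad\text{and}\qquad\theta(t)=e^{-\mu t/\ep^2}.
\]
By \eqref{mild}, $b^2=o(\ep)$ and $\ep^2\dot b=o(\ep)$ uniformly on $[0,T]$. With $q=q(\xi,b(t))$, define
\begin{equation}\label{U}
U(\xi,t)=q+b\,k(q)-\theta\,\ell(q).
\end{equation}
This is an affine function of $q$, whose slope $A=1+bk'-\theta\ell'$ lies in $[1/4,C]$ for small $\ep$. By Lemma~\ref{profile},
\begin{equation}\label{Uxi}
U_\xi\ge c\,p(q)>0\qquad\text{and}\qquad U_\xi+|U_{\xi\xi}|\le Ce^{-c|\xi|}.
\end{equation}
Let $E$ stand for any term which is $O(b^2+\ep^2|\dot b|+|b|\theta)$ uniformly in $(\xi,t)$, so that $E=o(\ep)+o(1)\theta$. Lemmas~\ref{profile} and~\ref{relax} give, with $q$ as the omitted argument,
\begin{align*}
\ep^2U_t&=\mu\theta\ell+\ep^2\dot b\,(Aq_b+k)=\mu\theta\ell+E,\\
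\alpha_0bU_\xi&=\alpha_0bAq_\xi=\alpha_0bp+E,\\
-U_{\xi\xi}&=-A(f+bG')\le-f-b(k'f+G')+C\theta p+E,\\
f(U)&=f(q-\theta\ell)+bkf'+E\le f+bkf'-2\mu\theta\ell+C\theta p+E.
\end{align*}
By \eqref{G}, the right-hand sides add up to $b-\mu\theta\ell+C\theta p+E$. Since $\min_{[-1,1]}\ell>0$, the term $-\mu\theta\ell$ absorbs the part $o(1)\theta$ of $E$. By \eqref{Uxi}, $Cp\le KU_\xi$ for a constant $K$ independent of $\ep$. Recalling that $b=\ep\dot B^\ep-a\ep$, we conclude that, for small $\ep$,
\begin{equation}\label{oned}
\ep^2U_t+(\alpha_0b-K\theta)U_\xi-U_{\xi\xi}+f(U)-\ep\dot B^\ep\le-\frac{a\ep}2\quad\text{ in }\ \R\times[0,T].
\end{equation}

Next we make $U$ radial. The radius
\[
R(t)=3\delta+\alpha_0(B^\ep(t)-at)-\zeta(t)+\frac{K\ep}{\mu}\,\theta(t)
\]
satisfies $\ep(\dot R+\dot\zeta)=\alpha_0b-K\theta$ and, for small $\ep$, $2\delta\le R\le4\delta$ on $[0,T]$. Fix a radial function $h\in C^\infty(\R^d)$ which is nondecreasing in $|z|$, equals $|z|$ for $\delta\le|z|\le5\delta$, and is constant for $|z|\ge6\delta$. Define
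\[
v^\ep(z,t)=U(\xi,t)\qquad\text{with}\qquad\xi=\frac{R(t)-h(z)}\ep.
\]
Then $v^\ep$ is independent of $z$ for $|z|\ge6\delta$. For any unit vector $\nu$, \eqref{oned} gives
\[
\ep^2\big(v^\ep_t-v^\ep_{\nu\nu}+\dot\zeta\,|Dv^\ep|+F(v^\ep,t)\big)\le-\frac{a\ep}2+(1-h_\nu^2)\,U_{\xi\xi}+\ep\big(h_{\nu\nu}+\dot\zeta\,(|Dh|-1)\big)U_\xi.
\]
If $\delta\le|z|\le5\delta$, the only direction of $Dv^\ep$ is $\nu=-z/|z|$, because $U_\xi>0$. For this $\nu$ the last two terms vanish. For all other $z$ we have $|\xi|\ge\delta/\ep$, and these terms are $O(e^{-c\delta/\ep})$ by \eqref{Uxi}. Hence \eqref{barrier} holds for small $\ep$.

Finally, $v^\ep=q-\theta\ell(q)+o(1)$ uniformly. By Lemma~\ref{profile} and \eqref{p}, $q\to1$ for $z=0$ and $q\to-1$ for $|z|\ge5\delta$, again uniformly. Since $\theta(0)=1$, and $\theta\to0$ locally uniformly in $(0,T]$, this gives (i) and (ii).
\end{proof}

It remains to combine the two propositions.

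\begin{proof}[The proof of Theorem~\ref{main}]
Let $S\subset\R^d\times(0,T)$ be a compact subset of $\{w>0\}$. Choose $\beta>0$ such that $w>2\beta$ on $S$, and then $\delta>0$ such that
\begin{equation}\label{delta}
|w_0(y+z)-w_0(y)|\le\beta\quad\text{for all $y\in\R^d$ and $|z|\le5\delta$}.
\end{equation}
Since $w$ is a uniform limit of solutions driven by smooth paths, there is a smooth $\zeta$ with $|\zeta-\alpha_0B|\le\delta/3$ on $[0,T]$ for which the solution of \eqref{ls} exceeds $2\beta$ on $S$.

Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Let $\tilde w$ solve \eqref{ls} with the path $\zeta$ and the datum $\chi(|x|-n)w_0(x)$. By Theorem~\ref{classical}, we can fix $n$ so large that $\tilde w>2\beta$ on $S$. By comparison, $\tilde w$ lies below each planar solution $\|w_0\|_\infty\,\chi(x\cdot\nu-n-\zeta(t))$ with $|\nu|=1$. Hence $\{\tilde w>0\}$ is bounded.

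The set $Q=\{x:w_0(x)\ge\beta,\ |x|\le n+1+5\delta\}$ is a compact subset of $\mathcal O_0$. By \eqref{sign}, there is $m\in(0,1)$ such that $u_0^\ep\ge2m$ on $Q$ for small $\ep$. Let $v^\ep$ be the barrier of Proposition~\ref{exist} for these $\delta$, $m$ and $\zeta$.

We check that, for small $\ep$, the functions $u^\ep$, $v^\ep$ and $\tilde w-2\beta$ satisfy \eqref{order} at $t=0$. If $|z|\ge5\delta$, then $v^\ep(z,0)\le-M_0\le\inf u_0^\ep$ by (i). If $|z|\le5\delta$ and $\tilde w(y,0)>2\beta$, then $y+z\in Q$ by \eqref{delta}, and $v^\ep(z,0)\le2m\le u_0^\ep(y+z)$, again by (i). Proposition~\ref{comp}, with $z=0$, now gives
\[
u^\ep(x,t)\ge v^\ep(0,t)\ \text{ on }S\qquad\text{and}\qquad u^\ep(x,t)\ge v_\infty^\ep(t)\ \text{ in }\R^d\times[0,T).
\]
The second inequality does not require $S$ to be nonempty. Since $S$ and $T$ are arbitrary, (ii) shows that, locally uniformly,
\[
\liminf_{\ep\to0}u^\ep\ge1\ \text{ in }\{w>0,\ t>0\}\qquad\text{and}\qquad\liminf_{\ep\to0}u^\ep\ge-1\ \text{ in }\{t>0\}.
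\]

Now replace $u^\ep$, $f(s)$, $B^\ep$, $B$ and $w$ by $-u^\ep$, $-f(-s)$, $-B^\ep$, $-B$ and $-w$. This preserves the equations, the constant $\alpha_0$ and the hypotheses, with the roles of $\{w_0>0\}$ and $\{w_0<0\}$ exchanged. Therefore, locally uniformly,
\[
\limsup_{\ep\to0}u^\ep\le-1\ \text{ in }\{w<0,\ t>0\}\qquad\text{and}\qquad\limsup_{\ep\to0}u^\ep\le1\ \text{ in }\{t>0\}.
\]
These four bounds prove the theorem.
\end{proof}

\end{document}
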